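\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\calA{\mathcal{A}}
\def\calB{\mathcal{B}}
\def\calQ{\mathcal{Q}}
\def\calR{\mathcal{R}}
\def\calW{\mathcal{W}}
\def\id{\mathrm{id}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\BAut}{\operatorname{BAut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lc}{\operatorname{lc}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]

\title{A short proof of the Automorphisms Theorem\\ for the free Hamilton algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\calW$ be the free product of two $2$-dimensional algebras over a field.
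De Seguins Pazzis proved that each automorphism of $\calW$ is, in exactly one way,
an automorphism that permutes the two factors followed by an inner automorphism.

We give a short proof of this theorem, valid for every field and every choice of factors.
It replaces the known case-by-case arguments with one dimension count in an algebra of $2\times 2$ polynomial matrices.
\end{abstract}

\section{Introduction}

\subsection{An informal start: Substitutions in words}

Consider linear combinations of words in two letters $a$ and $b$. Multiply words by concatenation,
and declare that any word containing $aa$ or $bb$ is zero.
Which invertible substitutions for $a$ and $b$ respect these rules?
We can rescale the letters, or exchange them. We can also conjugate by an invertible element such as $1+aba$,
which gives the less obvious substitution
$$a \mapsto a, \qquad b \mapsto b+abab-baba-abababa.$$
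It turns out that every solution is obtained by combining these operations, and that a similar statement holds
for any quadratic rules for simplifying $aa$ and $bb$.
We shall trace this back to a simple observation: only $2n+1$ words of length at most $n$ avoid both $aa$ and $bb$.

\subsection{The Automorphisms Theorem}

Let $\F$ be a field of any characteristic, and let $p$ and $q$ be monic polynomials of degree $2$ over $\F$.
Algebras are associative and unital, and their homomorphisms are unital and $\F$-linear.
Following \cite{dSP}, we call
$$\calW:=\F\langle a,b \mid p(a)=q(b)=0\rangle$$
the \textbf{free Hamilton algebra} of $(p,q)$. It is the free product of its subalgebras $\calA:=\F[a]$ and $\calB:=\F[b]$.
The elements of $\calA\cup\calB$ are the \textbf{basic vectors}.
An automorphism of $\calW$ is \textbf{basic} when it sends basic vectors to basic vectors, or equivalently when it preserves or exchanges $\calA$ and $\calB$.
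We write $\BAut(\calW)$ for the group of basic automorphisms, and $\Inn(\calW)$ for the group of inner automorphisms
$i_u : x\mapsto uxu^{-1}$, where $u\in\calW^\times$.

Our purpose is to give a new proof of the main result of \cite{dSP} (theorem 1.10 there).

\begin{theo}[Automorphisms Theorem]\label{theo:main}
For every $\Phi\in\Aut(\calW)$, there is a unique pair $(\iota,\beta)\in\Inn(\calW)\times\BAut(\calW)$ such that $\Phi=\iota\circ\beta$.
Thus $\Aut(\calW)=\Inn(\calW)\rtimes\BAut(\calW)$.
\end{theo}

We know of two earlier proofs, both in \cite{dSP}.
The first one (sections 7 and 8 there) reduces the problem to automorphisms that fix the center,
and uses the Skolem--Noether theorem to write such an automorphism as the conjugation by an element $g$ of a quaternion algebra.
It then studies $g$ modulo powers of the primes that divide its norm.
This requires a description of the ideals of $\calW$ above those primes, and a separate argument for each of five cases.
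The second one (sections 4 and 9 there) obtains existence from an algorithm that simplifies $\Phi(a)$ and $\Phi(b)$ by successive conjugations.
It also leads to the structure of the group $\calW^\times$, which we do not study here.

We keep the opening moves of the first proof, namely the reduction to automorphisms that fix the center and the use of the Skolem--Noether theorem.
We also rely on an idea of Drensky, Szigeti and van Wyk \cite{DSW}, who embedded $\calW$ in the $2\times2$ polynomial matrices over an algebraic closure of $\F$ and found its center.
We reprove the form of their results that we need.
Matrices were likewise used in \cite{DPWX} to classify the idempotents in the group algebra of the infinite dihedral group.
Finally, arguing on the leading terms of words is a standard method for free products, due to Cohn \cite{Cohn} and Bergman \cite{Bergman},
and the link between automorphisms of an order and its two-sided ideals is classical (see \cite{Voight}).

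\subsection{Strategy and structure of the article}

The new step is the treatment of $g$. Assume that $p$ and $q$ split.
After clearing denominators, $\calW g$ is a two-sided ideal of some even codimension $2d$.
The words of length at most $d$ span a space of dimension $2d+1$, so this space contains a nonzero element $z=ug$.
We show that \emph{any} such $z$ solves the problem: $u$ is a unit, and the conjugation by $z$ is basic.

Section \ref{section:basics} proves uniqueness and sets up the matrix model.
Section \ref{section:count} contains the dimension count.
Section \ref{section:split} derives the theorem when $p$ and $q$ split, and Section \ref{section:descent} descends to the general case.

Apart from elementary linear algebra, we use only the following two textbook facts.
\begin{itemize}
\item \textbf{The Skolem--Noether theorem for matrices} \cite[\S 12.6]{Pierce}.
For a field $L$, every automorphism of the $L$-algebra $\Mat_2(L)$ is inner.
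\item \textbf{Elementary divisors} \cite[chapter III, \S 7]{Lang}.
Every submodule of a free $\F[t]$-module of finite rank is free of finite rank.
If an endomorphism $f$ of such a module has nonzero determinant, then its cokernel has dimension $\deg_t(\det f)$ over $\F$.
\end{itemize}

\section{Basics on the free Hamilton algebra}\label{section:basics}

\subsection{The commutative quotient, and uniqueness}\label{section:quotient}

Consider the surjective homomorphism
$$\pi : \calW\longrightarrow \F[X,Y]/(p(X),q(Y)), \qquad a\mapsto X,\quad b\mapsto Y.$$
The cosets of $1,X,Y,XY$ form a basis of the target.
Hence $1,a,b$ are linearly independent and $\pi$ is injective on their span $\calA+\calB$.
In particular $\calA$ and $\calB$ are distinct planes, and an automorphism is basic as soon as it sends $a$ and $b$ to basic vectors.
Since the target of $\pi$ is commutative,
\begin{equation}\label{eq:pi}
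\forall u\in\calW^\times,\quad \pi\circ i_u=\pi.
\end{equation}

\begin{prop}\label{prop:unique}
One has $\Inn(\calW)\cap\BAut(\calW)=\{\id\}$.
\end{prop}

\begin{proof}
Assume that $i_u$ is basic, and let $x\in\{a,b\}$. Then $i_u(x)$ and $x$ lie in $\calA+\calB$ and have the same image under $\pi$, so they are equal.
\end{proof}

This settles the uniqueness in Theorem \ref{theo:main}. The rest of the article deals with existence.

\subsection{A matrix model in the split case}\label{section:model}

For $n\geq0$, let $\calW_n$ be the span of the words of length at most $n$ in $a$ and $b$, including the empty word $1$.
For $n\geq1$, let $a_n=abab\cdots$ and $b_n=baba\cdots$ be the two alternating words of length $n$.
The relations $p(a)=q(b)=0$ show that $\calW_n$ is spanned by $1,a_1,b_1,\dots,a_n,b_n$.

\emph{From here to the end of Section \ref{section:split}, we assume that $p$ and $q$ split over $\F$}, double roots being allowed.
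Subtracting scalars from $a$ and $b$ changes neither $\calA$, nor $\calB$, nor the spaces $\calW_n$. We may therefore assume that
$$a^2=\sigma a \quad\text{and}\quad b^2=\tau b, \qquad\text{where } \sigma,\tau\in\F.$$
Let $s$ be an indeterminate. These relations allow us to define a homomorphism $\calW\to\Mat_2(\F[s])$ by
$$a\mapsto\begin{bmatrix}\sigma & s\\ 0&0\end{bmatrix},\qquad b\mapsto\begin{bmatrix}0&0\\ s&\tau\end{bmatrix}.$$
We view a nonzero $x\in\Mat_2(\F[s])$ as a polynomial in $s$ with matrix coefficients.
It has a \textbf{degree} $\deg x$ and a \textbf{leading coefficient} $\lc(x)\in\Mat_2(\F)$.
Degrees are taken with respect to $s$ unless stated otherwise, and $E_{ij}$ denotes the usual matrix units.

The images of $a$ and $b$ have degree $1$, with leading coefficients $E_{12}$ and $E_{21}$.
So the images of $a_n$ and $b_n$ have degree $n$, with leading coefficients $E_{12},E_{21}$ for odd $n$, and $E_{11},E_{22}$ for even $n$.
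In both cases these two coefficients are linearly independent.
It follows that the images of $1,a_1,b_1,a_2,b_2,\dots$ are linearly independent, so our homomorphism is injective.
We use it to identify $\calW$ with a subalgebra of $\Mat_2(\F[s])$. The same observation gives
\begin{equation}\label{eq:dim}
\calW_n=\{x\in\calW : \deg x\leq n\} \quad\text{and}\quad \dim_\F\calW_n=2n+1.
\end{equation}

\subsection{The center and the determinant}

Put $t:=s^2$, and identify scalars with scalar matrices. We have
\begin{equation}\label{eq:t}
ab+(\tau-b)(\sigma-a)=\begin{bmatrix}s^2&\tau s\\0&0\end{bmatrix}+\begin{bmatrix}0&-\tau s\\0&s^2\end{bmatrix}=t,
\end{equation}
so $\F[t]\subseteq\calW$. Moreover $\calW\subseteq\calR\subseteq\calQ$ for the two algebras
$$\calR:=\begin{bmatrix}\F[t]&s\F[t]\\ s\F[t]&\F[t]\end{bmatrix}\quad\text{and}\quad
\calQ:=\begin{bmatrix}\F(t)&s\F(t)\\ s\F(t)&\F(t)\end{bmatrix}.$$
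Conjugation by the diagonal matrix with entries $s,1$ is an isomorphism of $\F(t)$-algebras from $\Mat_2(\F(t))$ to $\calQ$, and it preserves determinants.

For $x\in\calW$, we write $\calW x\calW$ for the two-sided ideal generated by $x$.

\begin{lemma}\label{lemma:basics}
The $\F[t]$-module $\calW$ is free of rank $4$ and spans $\calQ$ over $\F(t)$. The center of $\calW$ is $\F[t]$.
Moreover, every $x\in\calW$ has its determinant in $\F[t]$ and satisfies the following:
\begin{enumerate}[(a)]
\item If $\det x\in\F^\times$, then $x\in\calW^\times$.
\item If $\calW x\calW=\calW$, then $\det x\neq0$.
\item If $\det x\neq0$, then $\dim_\F(\calW/\calW x)=\deg(\det x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrices $1,a,b,ab$ are linearly independent over $\F(t)$.
Indeed, in a linear relation between them, the second row shows that the coefficients of $b$ and $1$ vanish,
and the first rows $(\sigma,s)$ and $(s^2,\tau s)$ of $a$ and $ab$ are not proportional.
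So $\calW$ spans $\calQ$, and as a submodule of the free $\F[t]$-module $\calR$ it is free of rank $4$.
A central element of $\calW$ is then central in $\calQ$. It is thus a scalar matrix in $\calR$, that is, an element of $\F[t]$.

Since $x\in\calR$, both $\tr x$ and $\det x$ lie in $\F[t]$.
Point (a) follows from the Cayley--Hamilton identity $x(\tr x-x)=(\tr x-x)x=\det x$.

Setting $s=0$ turns every matrix of $\calR$ into a diagonal one, and the two diagonal entries define homomorphisms $\chi_1,\chi_2:\calW\to\F$.
If $\calW x\calW=\calW$, then neither vanishes at $x$.
The constant term $\chi_1(x)\chi_2(x)$ of $\det x$ is then nonzero, which proves (b).

Finally, right multiplication by $x$ on $\calQ\simeq\Mat_2(\F(t))$ has determinant $(\det x)^2$.
An $\F[t]$-basis of $\calW$ is an $\F(t)$-basis of $\calQ$, so the same holds on $\calW$.
If $\det x\neq0$, the cokernel therefore has dimension $2\deg_t(\det x)=\deg(\det x)$ over $\F$. This proves (c).
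\end{proof}

\section{Principal ideals in the free Hamilton algebra}\label{section:count}

We first show that an element of small degree generates a large ideal.

\begin{lemma}\label{lemma:codim}
For every nonzero $z\in\calW$, one has $\dim_\F(\calW/\calW z\calW)\leq2\deg z$.
\end{lemma}

\begin{proof}
Put $m:=\deg z$ and $J:=\calW z\calW$. The case $m=0$ is clear, so assume that $m\geq1$.
Write $z\equiv\lambda a_m+\mu b_m$ mod $\calW_{m-1}$, with $\lambda,\mu\in\F$ not both zero.
As the argument is symmetric in the two letters, we may assume that $\lambda\neq0$.
Let $c$ be the last letter of $b_m$; then $a_m$ ends with the other letter.
The words $b\,b_m$ and $b_m\,c$ contain a repeated letter, so they lie in $\calW_m$. Hence
$$bz\equiv\lambda\,b_{m+1}\quad\text{and}\quad zc\equiv\lambda\,a_{m+1}\qquad\text{mod }\calW_m,$$
and therefore $\calW_{m+1}\subseteq\calW_m+J$.
The subspace $\calW_m+J$ is thus stable under left multiplication by $a$ and $b$.
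Since it contains $1$, it equals $\calW$.
Finally, $\calW_m$ has dimension $2m+1$ and $\calW_m\cap J$ contains $z\neq0$, so $J$ has codimension at most $2m$.
\end{proof}

The next result is the heart of the proof.

\begin{prop}\label{prop:key}
Let $g\in\calW$ satisfy $\det g\neq0$ and $g\calW=\calW g$.
Then there exists $u\in\calW^\times$ such that the matrix $\lc(ug)$ is invertible.
\end{prop}

\begin{proof}
Since $\det g\in\F[s^2]$, we can write $\deg(\det g)=2d$.
By Lemma \ref{lemma:basics}(c), the two-sided ideal $\calW g$ has codimension $2d$.
As $\dim_\F\calW_d=2d+1$, we can choose a nonzero element
$$z=ug\in\calW_d,\qquad\text{with } u\in\calW.$$
The ideal $\calW z\calW$ is included in $\calW g$, and it has codimension at most $2d$ by Lemma \ref{lemma:codim}.
So the two ideals are equal, and
$$\calW g=\calW ug\calW=(\calW u\calW)\,g.$$
Cancelling $g$, which is invertible in $\calQ$, we obtain $\calW u\calW=\calW$.
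Hence $\det u\neq0$ by Lemma \ref{lemma:basics}(b). Since $\deg z\leq d$, it follows that
$$2d\geq\deg(\det z)=\deg(\det u)+2d.$$
Thus $\det u\in\F^\times$, and $u$ is a unit by Lemma \ref{lemma:basics}(a).
Moreover, $\det z$ has degree exactly $2d$.
Its coefficient on $s^{2d}$ is the determinant of the coefficient of $z$ on $s^d$.
The latter matrix is therefore invertible, and it equals $\lc(z)$.
\end{proof}

\section{Automorphisms (part 1): The split case}\label{section:split}

\subsection{The action on the center}

The following reduction corresponds to section 7.3 of \cite{dSP}, and it uses the same basic automorphisms.

\begin{lemma}\label{lemma:center}
For every $\Phi\in\Aut(\calW)$, there exists $\beta\in\BAut(\calW)$ such that $\beta(t)=\Phi(t)$.
\end{lemma}

\begin{proof}
Since $\Phi$ induces an automorphism of the center $\F[t]$, we have $\Phi(t)=\lambda t+\mu$ for some $\lambda\in\F^\times$ and $\mu\in\F$.
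A homomorphism $\chi:\calW\to\F$ amounts to a choice of $\chi(a)\in\{0,\sigma\}$ and $\chi(b)\in\{0,\tau\}$.
By \eqref{eq:t}, the values $\chi(t)$ form the set $\{0,\sigma\tau\}$.
As $\chi\mapsto\chi\circ\Phi$ permutes these homomorphisms, the map $\xi\mapsto\lambda\xi+\mu$ permutes $\{0,\sigma\tau\}$.

If $\sigma\tau\neq0$, it follows that $\Phi(t)=t$ or $\Phi(t)=\sigma\tau-t$.
By \eqref{eq:t}, these values are obtained with the identity and with $(a,b)\mapsto(a,\tau-b)$, respectively.

If $\sigma\tau=0$, it follows that $\Phi(t)=\lambda t$.
By \eqref{eq:t} again, this value is obtained with $(a,b)\mapsto(\lambda a,b)$ when $\sigma=0$, and with $(a,b)\mapsto(a,\lambda b)$ when $\tau=0$.
\end{proof}

\subsection{Existence of the decomposition}

\begin{prop}\label{prop:split}
Theorem \ref{theo:main} holds when $p$ and $q$ split over $\F$.
\end{prop}

\begin{proof}
Let $\Phi\in\Aut(\calW)$. Replacing $\Phi$ with $\Phi\circ\beta^{-1}$, where $\beta$ is given by Lemma \ref{lemma:center}, we may assume that $\Phi(t)=t$.
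Then $\Phi$ is $\F[t]$-linear, so it extends to an automorphism of the $\F(t)$-algebra $\calQ\simeq\Mat_2(\F(t))$.
By the Skolem--Noether theorem, this extension is the conjugation by some $g\in\calQ^\times$.
After multiplying $g$ by a nonzero element of $\F[t]$, we have $g\in\calW$.
Note that $\det g\neq0$ and $g\calW=\Phi(\calW)g=\calW g$.

Proposition \ref{prop:key} provides $u\in\calW^\times$ such that $z:=ug$ has an invertible leading coefficient $Z$.
The automorphism $\Psi:=i_u\circ\Phi$ satisfies
$$\forall x\in\calW,\quad\Psi(x)\,z=z\,x.$$
Let $x\in\{a,b\}$. Since $Z$ is invertible, we can compare leading terms on both sides.
We find that $\Psi(x)$ has degree $1$ and that its leading coefficient is $Z\lc(x)Z^{-1}$, which is singular.
By \eqref{eq:dim}, we can write $\Psi(x)=\nu+\lambda a+\mu b$ with $\lambda,\mu,\nu\in\F$, and then
$$\lc(\Psi(x))=\begin{bmatrix}0&\lambda\\ \mu&0\end{bmatrix}.$$
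Hence $\lambda\mu=0$, which means that $\Psi(x)$ is a basic vector.
So $\Psi$ is basic, and $\Phi=i_{u^{-1}}\circ\Psi$.
\end{proof}

\begin{Rem}
In general $z$ is not a unit. For instance, $z=ab-ba$ has the invertible leading coefficient $E_{11}-E_{22}$ and has determinant $t(\sigma\tau-t)$.
It induces the basic automorphism $(a,b)\mapsto(\sigma-a,\tau-b)$, which is the pseudo-adjunction of \cite{dSP}.
\end{Rem}

\section{Automorphisms (part 2): Descent to the base field}\label{section:descent}

We now let $p$ and $q$ be arbitrary, and we choose a splitting field $\K$ of $pq$ over $\F$. It need not be separable.
The algebra $\calW':=\K\otimes_\F\calW$ includes $\calW$, and it is the free Hamilton algebra of $(p,q)$ over $\K$.
Objects attached to $\calW'$ carry a prime. Note that $\calW'_n=\K\otimes_\F\calW_n$ and that $\pi'$ extends $\pi$.

\begin{proof}[Proof of Theorem \ref{theo:main}]
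Let $\Phi\in\Aut(\calW)$. By Proposition \ref{prop:split}, its $\K$-linear extension can be written
$$\Phi'=i_u\circ\beta',\qquad\text{with } u\in(\calW')^\times \text{ and } \beta'\in\BAut(\calW').$$
We show that both factors are defined over $\F$.

\vskip 2mm
\noindent\textbf{Step 1: The basic factor.}
Let $x\in\{a,b\}$, and write $\beta'(x)=\nu+\lambda a+\mu b$ with $\lambda,\mu,\nu\in\K$ and $\lambda\mu=0$. By \eqref{eq:pi},
$$\nu+\lambda X+\mu Y=\pi'(\beta'(x))=\pi(\Phi(x)).$$
The right-hand side is an $\F$-linear combination of $1,X,Y,XY$, which form a $\K$-basis of the target of $\pi'$.
Hence $\lambda,\mu,\nu\in\F$.
So $\beta'$ is the extension of an endomorphism $\beta$ of $\calW$ that sends $a$ and $b$ to basic vectors.
This endomorphism is bijective because its extension is. Thus $\beta\in\BAut(\calW)$.

\vskip 2mm
\noindent\textbf{Step 2: The inner factor.}
Put $\Psi:=\Phi\circ\beta^{-1}$, so that $\Psi(x)\,u=u\,x$ for all $x\in\calW$.
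Choose an $\F$-basis $(\kappa_j)_j$ of $\K$ that contains $1$, and write $u=\sum_j\kappa_ju_j$ with $u_j\in\calW$.
Let $v$ be one of the nonzero components $u_j$. Taking components in the previous identity yields
$$\forall x\in\calW,\quad\Psi(x)\,v=v\,x.$$
Hence $u^{-1}v$ commutes with $\calW$, and so it is central in $\calW'$.
By Lemma \ref{lemma:basics}, we have $v=f(t)\,u$ for some nonzero polynomial $f$ over $\K$.
On the other hand, $v\in\calW_n$ whenever $u\in\calW'_n$, so $\deg v\leq\deg u$ by \eqref{eq:dim}.
It follows that $f$ is constant, and that $v$ is invertible in $\calW'$.
Taking the components on $1$ in $vv^{-1}=v^{-1}v=1$ shows that $v$ is invertible in $\calW$.

Therefore $\Psi=i_v$ and $\Phi=i_v\circ\beta$. Uniqueness follows from Proposition \ref{prop:unique}.
\end{proof}

\end{document}
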